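\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\Pe}{\mathsf P}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\sn}{\mathrm{sn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\f}{\varphi}

\begin{document}

\title[Almost euclidean isoperimetry by one interpolation]{Almost euclidean isoperimetric inequalities from one displacement interpolation}
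\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavalletti and Mondino showed that a local lower Ricci bound and almost maximal volume force an almost euclidean isoperimetric inequality in a smaller ball. We give a short proof that transports the set to a suitably weighted ball. The proof is self-contained, keeps the linear error term, and covers essentially non-branching spaces in which the curvature-dimension condition holds only locally in the ball.
\end{abstract}

\maketitle

\section{Introduction}

For $k\in\R$ let $\sn_k$ solve $\sn_k''+k\,\sn_k=0$ with $\sn_k(0)=0$ and $\sn_k'(0)=1$. Given $K\in\R$ and $N>1$, put $D_K:=\pi\sqrt{(N-1)/K}$ if $K>0$ and $D_K:=\infty$ otherwise. The model Jacobian and the model volume are
\[
j_K(r):=\Big(\frac{\sn_{K/(N-1)}(r)}{r}\Big)^{N-1},\qquad
\Vol_{K,N}(r):=N\omega_N\int_0^{\min\{r,D_K\}}j_K(t)\,t^{N-1}\,dt,
\]
where $j_K(0):=1$ and $\omega_N:=\pi^{N/2}/\Gamma(1+N/2)$. We write $\Pe$ for the perimeter. This note gives a simpler proof of the following theorem of Cavalletti and Mondino \cite[Theorem 1.1]{CM} and of its non-smooth version.

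\begin{theorem}\label{T:smooth}
Given $K\in\R$ and an integer $N\ge2$, there are $\bar\ve,\bar\eta,\bar\delta,C>0$ with the following property. Let $B_1(\bar x)$ be a relatively compact ball in an $N$-dimensional Riemannian manifold $(M,g)$, possibly incomplete. Suppose that, for some $\ve\in[0,\bar\ve]$ and $\eta\in[0,\bar\eta]$,
\[
\Vol_g(B_1(\bar x))\ge(1-\eta)\Vol_{K,N}(1)\qquad\text{and}\qquad \Ric_g\ge(K-\ve)g\ \text{ on }B_1(\bar x).
\]
If $0<\delta\le\bar\delta$ and $E\subset B_\delta(\bar x)$ has finite perimeter, then
\[
\Pe(E)\ge N\omega_N^{1/N}\big(1-C(\delta+\ve+\eta)\big)\Vol_g(E)^{\frac{N-1}N}.
\]
\end{theorem}

Such an inequality is a hypothesis of Perelman's pseudolocality theorem \cite{Pe}; see \cite{TW,CM} for this application. We deduce Theorem \ref{T:smooth} from a statement on metric measure spaces, whose terms are recalled in Section \ref{S:prel}.

\begin{theorem}\label{T:main}
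Given $K\in\R$, $N\in(1,\infty)$ and a finite radius $R_0\in(0,D_K]$, there is $C=C(K,N,R_0)$ with the following property. Let $(X,\sfd)$ be a geodesic space with a non-negative Borel measure $\mm$. Let $B_{R_0}(\bar x)\subset\supp(\mm)$ be relatively compact and of finite measure. Suppose that, for some $\ve,\eta\in[0,1]$,
\begin{enumerate}
\item $\mm(B_{R_0}(\bar x))\ge(1-\eta)\Vol_{K,N}(R_0)$;
\item $\limsup_{r\downarrow0}\mm(B_r(\bar x))/(\omega_Nr^N)\le1+\eta$;
\item the space is essentially non-branching and satisfies $\CD_{loc}(K-\ve,N)$ in $B_{R_0}(\bar x)$.
\end{enumerate}
If $0<\delta\le R_0/8$ and $E\subset B_\delta(\bar x)$ has finite perimeter, then
\begin{equation}\label{E:main}
\Pe(E)\ge N\omega_N^{1/N}\big(1-C(\delta+\ve+\eta)\big)\,\mm(E)^{\frac{N-1}N}.
\end{equation}
\end{theorem}

\begin{remark}
The main result of \cite{CM}, Theorem 1.4 there, is the case $N\ge2$ and $R_0=\bar r_{K,N}$. Here $\bar r_{K,N}$ is the first radius at which $\Vol_{K,N}$ reaches $1$, or $D_K$ if there is none. Its corollary for $\RCD$ spaces is therefore also covered. Our statement is slightly stronger in two respects. The local assumptions concern $B_{R_0}(\bar x)$ instead of $B_{4R_0}(\bar x)$. Also, the error remains linear in $\delta$ for $1<N<2$, where \cite{CM} has $\delta^{2(N-1)/N}$.
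\end{remark}

\subsection*{Outline of the strategy and organization of the paper}

The proof in \cite{CM} adapts the $L^1$ localization of \cite{Kl,CMloc} to a ball, and then expands the model isoperimetric profiles of E.~Milman \cite{Mi}. The simplest argument we know for inequalities of this kind is that of Balogh and Krist\'aly \cite{BK}, who apply the Brunn--Minkowski inequality to $E$ and a ball $B_R$ in a $\CD(0,N)$ space. Nobili and Violo \cite[Theorem 3.9]{NV} used it to obtain an almost euclidean inequality in $\CD(K,N)$ spaces. That is the closest earlier work, and their choice of transport problem is our starting point. Two obstacles separate it from Theorem \ref{T:main}.

The first is the size of the error. Brunn--Minkowski uses the worst distortion coefficient over the ball, so it loses $\delta/R+|K|R^2$. For $K\neq0$ this is at best of order $\delta^{2/3}$. We remove the second term by changing the target measure. For small times, the coefficient along a geodesic of length $\ell$ is about $t\,j_K(\ell)^{-1/N}$. A target with density proportional to $1/j_K(\sfd(\bar x,\cdot))$ cancels the factor $j_K(\ell)^{-1/N}$ up to $1+O(\delta)$, with $R$ fixed. The same target gives the volume comparison that we need. This part, in Sections \ref{Ss:BG} and \ref{S:proof}, uses only the interpolation inequality \eqref{E:CD} below. It is thus already a complete proof for Riemannian manifolds, where \eqref{E:CD} is classical \cite{CMS}, and for essentially non-branching $\CD(K-\ve,N)$ spaces.

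The second obstacle is that assumption (3) provides \eqref{E:CD} only for short transports. The globalization theorem of Cavalletti and Milman \cite{CMi} (see also \cite{Li}) assumes the curvature condition on the whole space, and its proof rests on $L^1$ localization. We do not use it. In Sections \ref{Ss:branch}--\ref{Ss:sharp} we prove the version we need directly.

The ideas of that proof should be credited as follows. The splitting of the Jacobian along level sets of a Kantorovich potential, the resulting change of variables, and the comparison of second order expansions at two times come from \cite{CMi}, which builds on \cite{CS,Ca}. The test plans of Lemma \ref{L:rays} are of the kind used in \cite{CS,CMloc}. Section \ref{Ss:branch} adapts familiar arguments from \cite{BS,RS,CMmaps}. What makes our proof short is that it works at almost every time. The change of variables is then the area formula for a monotone function of one variable, and it produces the rays together with their densities. We need no $L^1$ transport problem, no analysis of branching points, no measurable section and no regularity bootstrap. Model isoperimetric profiles do not appear either.

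\section{Preliminaries}\label{S:prel}

\subsection{Geometry of metric measure spaces}

Geodesics are minimizing, have constant speed and, unless stated otherwise, are defined on $[0,1]$. We write $\ell=\ell(\gamma)$ for the length. An \emph{optimal plan} from $\mu_0$ to $\mu_1$ is a probability measure $\nu$ on geodesics such that the law of $(\gamma_0,\gamma_1)$ is an optimal coupling of $\mu_0,\mu_1$ for the cost $\sfd^2$. The law of $\gamma_t$ is denoted by $\mu_t$, and its density with respect to $\mm$, when it exists, by $\rho_t$. We choose the densities jointly Borel in $(x,t)$.

All our plans live in a fixed compact subset of $X$. We use the following standard facts \cite[Chapters 4, 5 and 7]{Vi}.
\begin{itemize}
\item An optimal plan exists if the geodesics joining the two supports lie in a compact set. Weak limits of optimal plans are optimal.
\item Optimality is preserved by conditioning on a set of geodesics and by restricting to a time interval. It is also preserved by gluing optimal plans between consecutive marginals of a given optimal plan.
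\item There is a continuous function $\f$ on $\supp\mu_0$ such that, for $\nu$-a.e.\ $\gamma$, the point $\gamma_0$ minimizes $\f+\frac12\sfd^2(\cdot,\gamma_1)$ (Kantorovich duality).
\end{itemize}

For $\kappa\in\R$ and $0\le r<D_\kappa$, the distortion coefficients are
\begin{equation}\label{E:tau}
\sigma^{(t)}(r):=\frac{\sn_{\kappa/(N-1)}(tr)}{\sn_{\kappa/(N-1)}(r)},\qquad
\tau^{(t)}(r):=t^{\frac1N}\sigma^{(t)}(r)^{\frac{N-1}N}=t\Big(\frac{j_\kappa(tr)}{j_\kappa(r)}\Big)^{\frac1N},
\end{equation}
both equal to $t$ at $r=0$. The next two definitions are those used in \cite{CM}. They go back to \cite{RS} and to \cite{LV,St} respectively.

\begin{definition}
The space is \emph{essentially non-branching} if every optimal plan between absolutely continuous measures is concentrated on a set in which two geodesics that agree on some interval $[0,t]$, $t>0$, are equal.
\end{definition}

\begin{definition}\label{D:CD}
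Such a space satisfies $\CD_{loc}(\kappa,N)$ in an open set $\Omega$ if every point of $\Omega$ has a neighbourhood $U$ with the following property. Any two absolutely continuous probability measures supported in $U$ are joined by an optimal plan $\nu$ such that, for all $t$, $\mu_t\ll\mm$ and
\begin{equation}\label{E:CD}
\rho_t(\gamma_t)^{-1/N}\ge\tau^{(1-t)}(\ell)\,\rho_0(\gamma_0)^{-1/N}+\tau^{(t)}(\ell)\,\rho_1(\gamma_1)^{-1/N}\qquad\text{for $\nu$-a.e.\ }\gamma.
\end{equation}
\end{definition}

The perimeter $\Pe(E)$ is the infimum of $\liminf_n\int|\nabla f_n|\,d\mm$ over sequences of locally Lipschitz functions $f_n\to\chi_E$ in $L^1_{loc}(\mm)$. Here $|\nabla f|$ is the local Lipschitz constant.

\subsection{Functions of one variable}

Call a locally integrable, a.e.\ positive function $f$ on an open interval \emph{$k$-concave} if $f''+kf\le0$ in the sense of distributions. This is a local property. Such an $f$ has a positive, locally semiconcave representative, with which we identify it. By Sturm comparison, if $L:=y-x>0$ and $kL^2<\pi^2$, then
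\begin{equation}\label{E:sturm}
f(x+\theta L)\ge\frac{\sn_k((1-\theta)L)}{\sn_k(L)}f(x)+\frac{\sn_k(\theta L)}{\sn_k(L)}f(y),\qquad 0<\theta<1.
\end{equation}
At an endpoint of the interval, the value of $f$ is read as a lower limit. A positive locally semiconcave function is $k$-concave as soon as $f''+kf\le0$ holds a.e., because the singular part of $f''$ is non-positive.

We also use the one-dimensional area formula \cite[3.1.8 and 3.2.3]{Fe}. Let $A$ be monotone, and let $S$ be a Borel set on which $A'$ exists and is finite and non-zero. Then $A$ is injective on $S$, and it pushes $|A'|\,dt$ on $S$ forward to Lebesgue measure on $A(S)$.

\section{$L^2$-interpolation inside a ball}\label{S:interp}

Throughout this section $(X,\sfd,\mm)$ is geodesic and essentially non-branching. The ball $\Omega:=B_{R_0}(\bar x)\subset\supp(\mm)$ is relatively compact and has finite measure, and $\CD_{loc}(\kappa,N)$ holds in $\Omega$. An optimal plan is \emph{admissible} if $\mu_0,\mu_1\ll\mm$ and its geodesics lie in a compact subset of $\Omega$.

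\begin{theorem}\label{T:interp}
Let $\nu$ be admissible, with $\ell<D_\kappa$ almost surely. Then $\mu_t\ll\mm$ for all $t$, and \eqref{E:CD} holds for a.e.\ $t\in(0,1)$.
\end{theorem}

\subsection{Consequences of non-branching}\label{Ss:branch}

\begin{lemma}\label{L:unique}
Let $\nu$ be admissible.
\begin{enumerate}
\item[(a)] If $[t_0,t_1]\subsetneq[0,1]$, then the restriction of $\nu$ to $[t_0,t_1]$ is the only optimal plan in $\overline\Omega$ from $\mu_{t_0}$ to $\mu_{t_1}$.
\item[(b)] If $0<t<1$, then $\gamma\mapsto\gamma_t$ is injective on a set of full $\nu$-measure.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Reversing time if necessary, assume $t_0>0$. Glue any competitor to the restrictions of $\nu$ to $[0,t_0]$ and $[t_1,1]$, and call the result $\nu'$. The plan $(\nu+\nu')/2$ is optimal, so it is concentrated on a set where $\gamma\mapsto\gamma|_{[0,t_0]}$ is injective. Since $\nu$ and $\nu'$ have the same image under this map, they are equal.

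(b) Glue the past $\gamma|_{[0,t]}$ and the future $\gamma|_{[t,1]}$ so that they are conditionally independent given $\gamma_t$. The new plan is optimal, so its future is a function of its past. By conditional independence, the future is then a function of $\gamma_t$. Reversing time, so is the past. Each of these two statements involves only the law of one half of the geodesic, so both hold for $\nu$.
\end{proof}

By (b), the conditional measures of $\nu\otimes dt$ with respect to $(\gamma,t)\mapsto(\gamma_t,t)$ are Dirac masses. This map is therefore injective on a Borel set of full measure.

\begin{lemma}\label{L:ode}
Let $\nu$ be admissible. Then $\mu_t\ll\mm$ for all $t$. For $\nu$-a.e.\ $\gamma$, the function $u(t):=\rho_t(\gamma_t)^{-1/N}$ is $\kappa\ell^2/N$-concave on $(0,1)$, and
\begin{equation}\label{E:ends}
\liminf_{t\downarrow0}u(t)\ge\rho_0(\gamma_0)^{-1/N},\qquad \liminf_{t\uparrow1}u(t)\ge\rho_1(\gamma_1)^{-1/N}.
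\end{equation}
\end{lemma}

\begin{proof}
Cover the compact set containing the geodesics by finitely many balls $B_{r_i}(x_i)$, such that $4r_i<D_\kappa$ and $B_{4r_i}(x_i)\subset\Omega$ is a neighbourhood as in Definition \ref{D:CD}. Fix $t_*\in(0,1)$ with $2R_0t_*<\min_ir_i$, and let $0<t_1-t_0\le t_*$. Split $\nu$ into pieces according to the first $i$ with $\gamma_{t_0}\in B_{r_i}(x_i)$. On each piece, the marginals at times $t_0$ and $t_1$ are supported in $B_{2r_i}(x_i)$.

Suppose $\mu_{t_0}\ll\mm$. We claim that $\mu_t\ll\mm$ for $t_0<t<t_1$. After a further countable splitting, we may assume that $\nu$ is a single piece and that $\rho_{t_0}$ is bounded. Approximate $\mu_{t_1}$ weakly by absolutely continuous measures supported in $B_{2r_i}(x_i)$, and join $\mu_{t_0}$ to them by the plans of Definition \ref{D:CD}. At a fixed intermediate time, the first term on the right of \eqref{E:CD} bounds their densities uniformly. A subsequence converges to an optimal plan with the same bound. By Lemma \ref{L:unique}(a), this limit is the restriction of $\nu$, which proves the claim. Iterating from $t_0=0$ gives $\mu_t\ll\mm$ for all $t$.

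Lemma \ref{L:unique}(a) now shows that, on each piece, the restriction to $[t_0,t_1]$ is the plan of Definition \ref{D:CD}. The densities of an unnormalized piece are at most those of $\nu$. By Lemma \ref{L:unique}(b), the two agree along the piece at times in $(0,1)$. Hence \eqref{E:CD} holds for the restriction of $\nu$ itself to $[t_0,t_1]$.

Since $j_\kappa(r)=1-\kappa r^2/6+O(r^4)$, the midpoint case gives, for small rational $z>0$ and a.e.\ $(\gamma,t)$ with $z<t<1-z$,
\[
u(t-z)+u(t+z)\le\frac{u(t)}{\tau^{(1/2)}(2z\ell)}=\Big(2-\frac{\kappa\ell^2}{N}z^2+O(z^4)\Big)u(t).
\]
Moreover $\iint u^N\,d\nu\,dt\le\mm(\Omega)$, so $u$ is integrable for a.e.\ $\gamma$. Subtract $2u(t)$, divide by $z^2$, integrate against a non-negative test function and let $z\to0$. This gives $u''+\kappa\ell^2u/N\le0$. Finally, \eqref{E:ends} follows from \eqref{E:CD} on $[0,t_*]$ and on $[1-t_*,1]$.
\end{proof}

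\subsection{Densities along rays}

Along the rays of a distance function, the exponent $1/N$ improves to $1/(N-1)$.

\begin{lemma}\label{L:rays}
Let $\qq$ be a finite measure on a standard Borel space $Q$, let $L:Q\to(0,\infty)$ be Borel, and put $W:=\{(q,r):0<r<L(q)\}$. Let $g$ be a Borel map from $W$ to a compact subset of $\Omega$, let $h:W\to(0,\infty)$ be Borel, and let $F\subset X$. Assume that
\begin{enumerate}
\item[(i)] each $g(q,\cdot)$ is a unit speed geodesic, and $\sfd(g(q,r),F)=r$;
\item[(ii)] $g$ is injective on a set of full $\qq\otimes dr$-measure, and it pushes $h\,\qq\otimes dr$ forward to the restriction of $\mm$ to a Borel set.
\end{enumerate}
Then $h(q,\cdot)^{1/(N-1)}$ is $\kappa/(N-1)$-concave on $(0,L(q))$ for $\qq$-a.e.\ $q$.
\end{lemma}

\begin{proof}
Fix a compact interval $I$ with rational endpoints, and rationals $p\notin I$ and $c>0$. Put $T_tr:=r+ct(r-p)$. Let $Q'$ be the set of $q$ such that $T_tI\subset(0,L(q))$ for all $t\in[0,1]$, and suppose $\qq(Q')>0$. Choose $(q,r)\in Q'\times I$ according to normalized $\qq\otimes dr$, and consider the law of the geodesic $t\mapsto g(q,T_tr)$.

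This plan is optimal. Indeed, the $1$-Lipschitz function $\sfd(\cdot,F)$ maps it to an increasing, hence optimal, transport on the line with the same cost. By (ii) the plan is admissible, and its density at $g(q,T_tr)$ is a constant multiple of $1/\big((1+ct)h(q,T_tr)\big)$. Since $1+ct=|T_tr-p|/|r-p|$, Lemma \ref{L:ode} shows that
\begin{equation}\label{E:test}
x\longmapsto\big(|x-p|\,h(q,x)\big)^{1/N}\quad\text{is $\kappa/N$-concave}
\end{equation}
between $r$ and $T_1r$, for a.e.\ $(q,r)\in Q'\times I$. Each point of $(0,L(q))\setminus\{p\}$ lies, for suitable $I$ and $c$, strictly between $r$ and $T_1r$ for all $r\in I$. So for a.e.\ $q$ and all rational $p$, \eqref{E:test} holds on each component of $(0,L(q))\setminus\{p\}$.

The case $p=0$ shows that $H:=\log h(q,\cdot)$ is locally semiconcave. At a point $x$ where $H$ is twice differentiable, \eqref{E:test} reads
\[
H''-\beta^2+\frac{(H'+\beta)^2}{N}\le-\kappa,\qquad \beta=\frac1{x-p}.
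\]
These values of $\beta$ are dense in $\R$, so we may take $\beta=H'/(N-1)$. We obtain $H''+(H')^2/(N-1)\le-\kappa$, which is the assertion.
\end{proof}

\subsection{The sharp interpolation inequality}\label{Ss:sharp}

\begin{proof}[Proof of Theorem \ref{T:interp}]
Let $u$ be as in Lemma \ref{L:ode}. On geodesics of length zero $u$ is concave, and \eqref{E:CD} follows from \eqref{E:ends}. We therefore restrict $\nu$ to $\{\ell>0\}$, without changing $u$. Fix $s\in(0,1)$. We shall write $u^N=\Lambda Y$ on $(s,1)$, and estimate the two factors separately.

\smallskip
\noindent\textbf{Step 1.} \emph{The factor $\Lambda$.}
With $\f$ given by Kantorovich duality, put
\[
\f_t(x):=\min_{z\in\supp\mu_0}\Big\{\f(z)+\frac{\sfd^2(z,x)}{2t}\Big\},\qquad t>0.
\]
The triangle inequality gives
\begin{equation}\label{E:HL}
\f_{t'}(y)\le\f_t(x)+\frac{\sfd^2(x,y)}{2(t'-t)}\qquad\text{for }0<t<t'.
\end{equation}
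For a.e.\ $\gamma$ we have $\f_1(\gamma_1)=\f(\gamma_0)+\ell^2/2$, and we discard the other geodesics. By \eqref{E:HL} it follows that $\f_t(\gamma_t)=\f(\gamma_0)+t\ell^2/2$ for all $t\in(0,1]$. In particular, \eqref{E:HL} is an equality for $x=\gamma_t$ and $y=\gamma_{t'}$.

For each $x$, the function $t\mapsto(t-s)\f_t(x)$ is concave on $(s,\infty)$, being a minimum of concave functions. Let $A(x,t)$ be its right derivative, which is non-increasing in $t$. Call $(\gamma,t)$ \emph{regular} if $s<t<1$ and $A(\gamma_t,\cdot)$ is differentiable at $t$. Since $\mu_t\ll\mm$, Fubini's theorem shows that a.e.\ pair with $t>s$ is regular.

At a regular pair, $\alpha\mapsto\f_{t+\alpha}(\gamma_t)$ has a second order expansion at $0$. It is touched from above there by $\f(\gamma_0)+t^2\ell^2/(2(t+\alpha))$. Thus
\begin{equation}\label{E:taylor}
\f_{t+\alpha}(\gamma_t)=\f_t(\gamma_t)-\frac{\ell^2}2\alpha+\frac{\ell^2}2\lambda(t)\alpha^2+o(\alpha^2),\qquad\text{with }\lambda(t)\le\frac1t.
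\end{equation}
Multiplying by $t+\alpha-s$, we find
\begin{equation}\label{E:A}
A(\gamma_t,t)=\f_s(\gamma_s),\qquad \partial_tA(\gamma_t,t)=-\frac{\ell^2}{\Lambda(t)},\qquad
\frac1{\Lambda(t)}:=1-(t-s)\lambda(t)\ge\frac st.
\end{equation}

We claim that, for regular times $t<t'$ of the same geodesic,
\begin{equation}\label{E:Lambda}
\Lambda(t)\ge1-\theta+\theta\Lambda(t'),\qquad\theta:=\frac{t-s}{t'-s}.
\end{equation}
Apply \eqref{E:HL} to the points $\gamma_t,\gamma_{t'}$ and the times $t+z\alpha$, $t'+z\beta$, and expand as $z\to0$ using \eqref{E:taylor}. The terms of order zero and one cancel, leaving
\[
\lambda(t')\beta^2\le\lambda(t)\alpha^2+\frac{(\beta-\alpha)^2}{t'-t}\qquad\text{for all }\alpha,\beta\in\R.
\]
Put $k:=\lambda(t')\Lambda(t')$ and choose
\[
\beta:=\Lambda(t')=1+k(t'-s),\qquad \alpha:=1+k(t-s)=1-\theta+\theta\Lambda(t')>0.
\]
The inequality becomes $k\alpha\le\lambda(t)\alpha^2$. Hence $1/\Lambda(t)\le1-k(t-s)/\alpha=1/\alpha$, which is \eqref{E:Lambda}.

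\smallskip
\noindent\textbf{Step 2.} \emph{The factor $Y:=u^N/\Lambda$.}
On a Borel set of regular pairs of full measure, the map $(\gamma,t)\mapsto(\gamma_t,t)$ is injective. It pushes $u^N\,\nu\otimes dt$ forward to a restriction of $\mm\otimes dt$. Compose it with $(x,t)\mapsto(x,A(x,t))$, and apply the one-dimensional area formula for each fixed $x$. By \eqref{E:A}, the composite map
\[
(\gamma,t)\longmapsto(\gamma_t,\f_s(\gamma_s))\in X\times\R
\]
is injective on that set, and it pushes $\ell^2Y\,\nu\otimes dt$ forward to a restriction of $\mm\otimes da$.

Since $\ell^2Y>0$, the law of $\f_s(\gamma_s)$ is absolutely continuous. We can therefore disintegrate $\nu=\int\nu_a\,da$, with $\nu_a$ finite and concentrated on $\{\f_s(\gamma_s)=a\}$. Now take slices. For a.e.\ $a$, the map $(\gamma,t)\mapsto\gamma_t$, $s<t<1$, is injective on a set of full $\nu_a\otimes dt$-measure, and it pushes $\ell^2Y\,\nu_a\otimes dt$ forward to a restriction of $\mm$.

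Let $F:=\{\f_s\le a\}$ and $\f_s(\gamma_s)=a$. For $x\in F$ and $t>s$, \eqref{E:HL} gives
\[
a+\frac{(t-s)\ell^2}2=\f_t(\gamma_t)\le a+\frac{\sfd^2(x,\gamma_t)}{2(t-s)},
\]
with equality at $x=\gamma_s$. So $\sfd(\gamma_t,F)=(t-s)\ell$. Lemma \ref{L:rays} thus applies with $\qq=\nu_a$, arclength $r=(t-s)\ell$ and density $h=\ell Y$. We conclude that, for $\nu$-a.e.\ $\gamma$, the function $Y^{1/(N-1)}$ is $\kappa\ell^2/(N-1)$-concave on $(s,1)$.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
By \eqref{E:A} we have $Y\ge(s/t)u^N$, so $\liminf_{t\downarrow s}Y(t)\ge u(s)^N$. Let $t,t',\theta$ be as in \eqref{E:Lambda}, and evaluate $\sigma$ and $\tau$ at $(t'-s)\ell$. For a.e.\ $t<t'$, the inequalities \eqref{E:Lambda} and \eqref{E:sturm}, followed by H\"older's inequality, give
\begin{align*}
u(t)&\ge\big(1-\theta+\theta\Lambda(t')\big)^{\frac1N}\Big(\sigma^{(1-\theta)}u(s)^{\frac N{N-1}}+\sigma^{(\theta)}Y(t')^{\frac1{N-1}}\Big)^{\frac{N-1}N}\\
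&\ge\tau^{(1-\theta)}u(s)+\tau^{(\theta)}u(t').
\end{align*}
By continuity of $u$, the resulting inequality holds for all $s<t<t'<1$. Let $s\downarrow0$ along a sequence, let $t'\uparrow1$, and use \eqref{E:ends}.
\end{proof}

\subsection{The weighted target and volume comparison}\label{Ss:BG}

Assume now that $R_0\le D_\kappa$. Write $|x|:=\sfd(\bar x,x)$, $B_r:=B_r(\bar x)$ and $j:=j_\kappa$. For $0<r<R_0$ put
\[
M(r):=\int_{B_r}\frac{\mm(dy)}{j(|y|)},\qquad \Theta(r):=\frac{M(r)}{\omega_Nr^N}.
\]
Suppose $r+2\delta<R_0$. Let $\mu_0\ll\mm$ be a probability measure concentrated on $B_\delta$, and let
\begin{equation}\label{E:target}
\mu_1:=\frac{\chi_{B_r}}{M(r)\,j(|\cdot|)}\,\mm.
\end{equation}
Geodesics joining the two supports have length at most $r+\delta$ and stay in $\{|x|\le r+2\delta\}$. So there is an admissible plan $\nu$ from $\mu_0$ to $\mu_1$. Theorem \ref{T:interp} and \eqref{E:tau} give, for a.e.\ $t$ and $\nu$-a.e.\ $\gamma$,
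\begin{equation}\label{E:key}
\rho_t(\gamma_t)^{-1/N}\ge\tau^{(1-t)}(\ell)\,\rho_0(\gamma_0)^{-1/N}+t\Big(M(r)\,j(t\ell)\,\frac{j(|\gamma_1|)}{j(\ell)}\Big)^{1/N}.
\end{equation}
The quotient in the last term is close to $1$, because
\begin{equation}\label{E:close}
\big||\gamma_t|-t\ell\big|\le|\gamma_0|<\delta\qquad\text{for all }t\in[0,1].
\end{equation}

\begin{lemma}\label{L:BG}
The function $\Theta$ is non-increasing on $(0,R_0)$.
\end{lemma}

\begin{proof}
Fix $r$ and let $\delta\to0$ along a sequence, with $\mu_0$ uniform on $B_\delta$. Drop the first term on the right of \eqref{E:key} and use \eqref{E:close}. For a.e.\ $t$, the measure $\mu_t$ is concentrated on $B_{tr+2\delta}$ and
\[
\rho_t(x)\le\frac{1+O(\delta)}{t^NM(r)\,j(|x|)}.
\]
Integration gives $t^NM(r)\le(1+O(\delta))M(tr+2\delta)$. Hence $t^NM(r)\le M(t'r)$ whenever $t<t'<1$. Now let $t\uparrow t'$.
\end{proof}

\section{Proof of the main results}\label{S:proof}

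\begin{proof}[Proof of Theorem \ref{T:main}]
Put $\kappa:=K-\ve$, $R:=R_0/2$ and $v:=\mm(E)$, and use the notation of Section \ref{Ss:BG}. The letter $C$ denotes constants depending only on $K,N,R_0$. We may assume that $v>0$. We may also assume that $\delta+\ve+\eta$ is small, since otherwise a large constant makes \eqref{E:main} trivial. We use two elementary bounds:
\[
\operatorname{Lip}\big(\log j|_{[0,3R_0/4]}\big)\le C,\qquad \Vol_{\kappa,N}(R_0)\le\Vol_{K,N}(R_0)+C\ve.
\]
For $K>0$ the second follows by writing $\Vol_{\kappa,N}(r)=N\omega_Nk^{-N/2}\int_0^{\min\{r\sqrt k,\pi\}}\sin^{N-1}$ with $k=\kappa/(N-1)$.

\smallskip
\noindent\textbf{Step 1.} \emph{The mass of the target.}
Assumption (2) and Lemma \ref{L:BG} give $\Theta\le1+\eta$. In particular $v\le\mm(B_\delta)\le C\delta^N$. They also give $M(r')-M(r)\le\Theta(r)\,\omega_N(r'^N-r^N)$ for $r<r'$. So $M$ is Lipschitz, $M(0+)=0$, and $M'(r)\le\Theta(r)N\omega_Nr^{N-1}$ a.e. Writing $V:=\Vol_{\kappa,N}$, we obtain
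\[
\mm(B_{R_0})=\int_0^{R_0}jM'\,dr\le\int_0^{R_0}\Theta V'\,dr\le(1+\eta)V(R)+\Theta(R)\big(V(R_0)-V(R)\big).
\]
By assumption (1), the left side is at least $(1-\eta)V(R_0)-C\ve$. Since $V(R_0)-V(R)\ge1/C$,
\begin{equation}\label{E:mass}
M(R)\ge\omega_NR^N\big(1-C(\ve+\eta)\big).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \emph{The density decreases at a definite rate.}
Transport $\mu_0:=v^{-1}\chi_E\,\mm$ to the measure \eqref{E:target} with $r=R$. By \eqref{E:tau}, \eqref{E:close} and the Lipschitz bound on $\log j$,
\[
\tau^{(1-t)}(\ell)\ge1-Ct,\qquad j(t\ell)\,\frac{j(|\gamma_1|)}{j(\ell)}\ge e^{-C(t+\delta)}.
\]
Thus \eqref{E:key} gives $\rho_t(\gamma_t)^{-1/N}\ge v^{1/N}+bt-O(t^2)$, where
\begin{equation}\label{E:b}
b:=(1-C\delta)M(R)^{1/N}-Cv^{1/N}\ge\omega_N^{1/N}R\,\big(1-C(\delta+\ve+\eta)\big)
\end{equation}
by Step 1. Here and below, the terms $O(t^2)$ may depend on $E$ but not on $\gamma$. So for a.e.\ small $t$,
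\begin{equation}\label{E:decay}
v\,\|\rho_t\|_\infty\le1-Nb\,v^{-1/N}t+O(t^2).
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{The perimeter bounds the mass that leaves $E$.}
We argue as in the transport proofs of Poincar\'e inequalities (see \cite{Ra}). If $f$ is locally Lipschitz, then $\ell\le R+\delta$ and \eqref{E:decay} give
\[
\int f\,d\mu_0-\int f\,d\mu_t\le\int_0^t\!\!\int\ell\,|\nabla f|(\gamma_s)\,d\nu\,ds\le(R+\delta)\,\frac{t+O(t^2)}v\int|\nabla f|\,d\mm.
\]
For a.e.\ small $t$, both $\rho_0$ and $\rho_t$ are bounded and compactly supported. We may therefore let $f\to\chi_E$ as in the definition of perimeter. Using \eqref{E:decay} once more,
\[
Nb\,v^{-1/N}t-O(t^2)\le1-\mu_t(E)\le(R+\delta)\,\frac{t+O(t^2)}v\,\Pe(E).
\]
Divide by $t$ and let $t\downarrow0$. The result is $\Pe(E)\ge Nb\,v^{(N-1)/N}/(R+\delta)$, and \eqref{E:b} gives \eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:smooth}]
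Take $R_0:=\min\{1/2,D_K\}$. For small $\ve$, the classical Bishop--Gromov inequality in $B_1(\bar x)$ gives
\[
\Vol_g(B_{R_0}(\bar x))\ge\frac{\Vol_{K-\ve,N}(R_0)}{\Vol_{K-\ve,N}(1)}\Vol_g(B_1(\bar x))\ge(1-\eta-C\ve)\Vol_{K,N}(R_0).
\]
This is assumption (1) of Theorem \ref{T:main}, with $\eta+C\ve$ in place of $\eta$. Assumption (2) holds at every point of a manifold.

We may assume that $M$ is connected. Replace $g$ by $g+df\otimes df$, where $f$ is a proper smooth function that is constant on $B_{3/4}(\bar x)$. The new metric is complete, hence geodesic, and it is non-branching. The balls about $\bar x$ of radius at most $3/4$, and the metric tensor on them, are unchanged. Finally, optimal plans between compactly supported absolutely continuous measures on a complete $N$-manifold satisfy \eqref{E:CD} whenever $\Ric\ge\kappa g$ along their geodesics \cite{CMS}; see also \cite[Theorem 1.7]{St}. This gives assumption (3), and Theorem \ref{T:main} applies with $\bar\delta:=R_0/8$.
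\end{proof}

\end{document}
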